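\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bQ}{{\boldsymbol Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Large $N$ limit of the multi-component\\ Toda lattice hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the limit $N\to\infty$ of the $N$-component Toda lattice
hierarchy, a problem posed by Takebe and Zabrodin. We work in the regime
where the logarithm of the tau-function per component depends on the times
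only through their empirical measure. We prove that a real analytic
functional of this measure is a limit of positive tau-functions if and only
if the exponential of its variational derivative is a one-component
tau-function. The general solution of this closed hierarchy is the critical
value of an explicit action containing one arbitrary potential. We also
compute the limit for finite rank data written in a generic basis. Under a
reality condition the convergence is then uniform for all times. An example
shows that the poles present at finite $N$ can turn into branch points.
\end{abstract}

\tableofcontents

\section{Introduction}

The Toda lattice hierarchy of Ueno and Takasaki \cite{UT} is an infinite
family of commuting flows with a single unknown, the tau-function
$\tau(s,t,\bar t)$. Its first equation is
\begin{equation}\label{toda}
-\partial_{t_1}\partial_{\bar t_1}\log\tau(s)
=\frac{\tau(s+1)\,\tau(s-1)}{\tau(s)^2},\qquad s\in\ZZ .
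\end{equation}
Like the KP hierarchy \cite{DJKM,KL}, it has an $N$-component version, whose
Lax operators have $N\times N$ matrix coefficients \cite{UT}. Additional
discrete flows were introduced in \cite{MMA}. Takebe and Zabrodin \cite{TZ}
developed the theory with $N$ discrete variables. They proved that the Lax
equations give rise to a tau-function obeying an integral bilinear equation,
and they recovered the same equation from the $2N$-component KP hierarchy and
from free fermions. For the equivalence with $2N$-component KP and for the
dispersionless limit at fixed $N$, see the recent paper \cite{SZ} and the
earlier works \cite{TT,MM}.

In the last section of \cite{TZ} it is asked what happens to the hierarchy as
$N\to\infty$, and whether new phenomena appear. The closest earlier work is
Takasaki's \cite{Tak1,Tak2}, where $gl(N)$ in the multi-component KP
hierarchy is replaced by a Moyal or Poisson algebra. There the new hierarchy
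is constructed directly and no limit of solutions is taken. To our knowledge,
the limits of the tau-functions themselves have not been characterized. Our
aim is to characterize them in the mean field regime, and so to extend the
bilinear description of \cite{TZ} to $N=\infty$.

The component number $\alpha$ carries its own set of variables
$$
x_\alpha=(s_\alpha,t_\alpha,\bar t_\alpha),\qquad
s_\alpha\in\ZZ,\quad t_\alpha=(t_{\alpha,k})_{k\ge1},\quad
\bar t_\alpha=(\bar t_{\alpha,k})_{k\ge1}.
$$
We regard $\bx=(x_1,\dots,x_N)$ as $N$ points in the space of times of the
one-component hierarchy. We fix $c>0$ and consider sequences of tau-functions
such that
\begin{equation}\label{limit}
\frac cN\log\tau_N(\bx)=F[\mu_\bx]+o(1),\qquad
\mu_\bx=\frac cN\sum_{\alpha=1}^N\delta_{x_\alpha}.
\end{equation}
The times are not rescaled, so this is not a dispersionless limit.

Let us describe the results. The main one is Theorem \ref{main}. It says that
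three properties of a real analytic functional $F$, considered near the
origin, are equivalent.
\begin{itemize}
\item[(i)] $F$ is a limit \eqref{limit} of positive tau-functions.
\item[(ii)] For every $\mu$, the function
$x\mapsto\exp(\delta F/\delta\mu(x))$ satisfies the bilinear equation of the
one-component hierarchy.
\item[(iii)] For some convergent power series $\Phi$, which is then unique,
\begin{equation}\label{action}
F[\mu]=\mathop{\rm crit}_{S,\,G}
\Bigl\{\int\log\tau_S(x)\,d\mu(x)-\tr(SG)+\Phi(G)\Bigr\}.
\end{equation}
Here $\tau_S$ is the one-component tau-function with affine Grassmannian
coordinates $S=(S_{ij})_{i,j\in\ZZ}$.
\end{itemize}
Property (ii) is the hierarchy at $N=\infty$. It is a system of first order in
$\mu$, of Hamilton--Jacobi type. Since (ii) implies (i), the system is
complete: the many equations that couple different components at finite $N$
put no further restriction on $F$. A solution at finite $N$ is labelled by a
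matrix, whereas a solution at $N=\infty$ is labelled by a function $\Phi$ on
matrices.

Section \ref{s:finite} collects the facts on finite $N$ that we need. They
are essentially known. Section \ref{s:limit} contains the definitions and the
main theorem. In Section \ref{s:bil} we derive (ii) from the convergence
\eqref{limit} alone, with no assumption on derivatives or on the origin of
$\tau_N$. In Section \ref{s:pot} we construct $\Phi$, and in Section
\ref{s:real} the sequence $\tau_N$. There we also show that the symmetry in
the components required by \eqref{limit} appears automatically when bounded
data of finite rank are written in a generic basis. This leads to limits that
are global in all the times.

The random matrix tools in Section \ref{s:real} come from free probability.
They are asymptotic freeness \cite{Voi,CS}, subordination for operator-valued
multiplicative convolution \cite{BSTV}, its treatment by a fixed point theorem
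\cite{HRS}, and a factorization in the spirit of Haagerup \cite{Haa}.
Variational formulae resembling \eqref{action} are known for log-determinants
of particular random matrix ensembles \cite{BH,MS,Kar}. What is new here is
the limiting hierarchy and the equivalence of (i), (ii) and (iii).

\section{Tau-functions at finite $N$}\label{s:finite}

\subsection{The bilinear equation}

Put $\xi(t,z)=\sum_{k\ge1}t_kz^k$ and $[z]=(z^k/k)_{k\ge1}$. A subscript
$\gamma$ on a shift means that only the $\gamma$-th component is shifted. A
tau-function of the $N$-component hierarchy is a matrix of power series
$\tau_{\alpha\beta}(\bs,\bt,\bar\bt)$, $\bs\in\ZZ^N$, with equal diagonal
entries $\tau_{\alpha\alpha}=\tau$, such that \cite[\S5]{TZ}
\begin{equation}\label{bilN}
\begin{aligned}
&\sum_{\gamma}(-1)^{\delta_{\beta\gamma}}\oint
z^{s_\gamma-s'_\gamma+\delta_{\alpha\gamma}+\delta_{\beta\gamma}-2}
e^{\xi(t_\gamma-t'_\gamma,z)}
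\tau_{\alpha\gamma}(\bs,\bt-[z^{-1}]_\gamma,\bar\bt)\,
\tau_{\gamma\beta}(\bs',\bt'+[z^{-1}]_\gamma,\bar\bt')\,dz\\
&=\sum_{\gamma}(-1)^{\delta_{\alpha\gamma}}\oint
z^{s'_\gamma-s_\gamma-2}e^{\xi(\bar t_\gamma-\bar t'_\gamma,z)}\\
&\qquad\qquad\times
\tau_{\alpha\gamma}(\bs+[1]_\gamma,\bt,\bar\bt-[z^{-1}]_\gamma)\,
\tau_{\gamma\beta}(\bs'-[1]_\gamma,\bt',\bar\bt'+[z^{-1}]_\gamma)\,dz .
\end{aligned}
\end{equation}
The integral extracts the coefficient of $z^{-1}$. We also call the diagonal
entry $\tau(\bx)$ a tau-function. For $N=1$ the equation reads
\begin{multline}\label{bil1}
\oint z^{s-s'}e^{\xi(t-t',z)}\tau(s,t-[z^{-1}],\bar t)\,
\tau(s',t'+[z^{-1}],\bar t')\,dz\\
=\oint z^{s'-s-2}e^{\xi(\bar t-\bar t',z)}\tau(s+1,t,\bar t-[z^{-1}])\,
\tau(s'-1,t',\bar t'+[z^{-1}])\,dz .
\end{multline}
This is a family of quadratic relations, each among finitely many Taylor
coefficients. It contains \eqref{toda}, and it is preserved when $\tau$ is
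multiplied by $e^{c_1+c_2s}$.

Fix once and for all an integer $M\ge1$, which may be arbitrarily large. For
$0<r\le1/4$ define the \emph{window}
$$
X=X_r=\{(s,t,\bar t):\ |s|\le M,\ |t_k|\le r^k,\ |\bar t_k|\le r^k\}.
$$
It is compact in the product topology. We write $o_s=(s,0,0)$ and $o=o_0$. A
function on $X^k$ is \emph{regular} if it is continuous and holomorphic in
each continuous variable, and \emph{real} if its Taylor coefficients are
real. Points with finitely many non-zero times are dense, so a regular
function is determined by its Taylor series at zero times. A \emph{solution on
the window} is a function that satisfies \eqref{bil1} whenever
$s,s+1,s',s'-1\in[-M,M]$.

\begin{lem}\label{restrict}
Let a tau-function $\tau(\bx)$ be regular on $X^N$. As a function of one
variable $x_\alpha$, with the others fixed, it is a solution on the window.
\end{lem}

\begin{proof}
In \eqref{bilN} take $\beta=\alpha$ and $x'_\gamma=x_\gamma$ for
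$\gamma\ne\alpha$. The integrands with $\gamma\ne\alpha$ are $O(z^{-2})$, and
what remains is \eqref{bil1}. Each resulting relation among Taylor
coefficients in $x_\alpha$ is an identity between the Taylor series of regular
functions of the other variables. So it holds at every point.
\end{proof}

\subsection{Free fermions and the determinant formula}

Let $\vartheta$ be the operator of multiplication by
$\vartheta(z)=e^{\xi(t,z)+\xi(\bar t,z^{-1})}$ on $L^2(S^1)$. Let $P_s$ be the
orthogonal projection onto the span of $z^j$, $j\ge s$. In the basis $z^j$
define
$$
K(x)=\vartheta P_s\vartheta^{-1}-P_0,\qquad
\tau^0(x)=\exp\Bigl(-\sum_{k\ge1}kt_k\bar t_k\Bigr).
$$
Note that $K(o)=0$. Give $t_k$ and $\bar t_k$ weight $k$. The Fourier
coefficients $(\vartheta^{\pm1})_m$ contain only monomials of weight at least
$|m|$. Hence the $(i,j)$ entry of $\vartheta P_s\vartheta^{-1}-P_s$ has weight
at least $|i-s|+|j-s|$; for $i,j\ge s$ one sees this by passing to $1-P_s$.
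For $|t_k|,|\bar t_k|\le2^{-k}$ the entries are bounded by $e^4+1$. The
Schwarz lemma therefore gives
\begin{equation}\label{Kbound}
|K_{ij}(x)|\le(e^4+2)(2r)^{|i|+|j|-2M},\qquad x\in X_r .
\end{equation}

We use the fermions $\psi^{(\alpha)}_j$, $\psi^{*(\alpha)}_j$ of
\cite[\S7]{TZ}. The vacuum $|0\rangle$ is annihilated by $\psi_j$ with $j<0$
and by $\psi^*_j$ with $j\ge0$. In the state $|\bs\rangle$ the levels
$j<s_\alpha$ are filled. The flows are generated by
$$
J=\sum_{\alpha,j}\sum_{k\ge1}t_{\alpha,k}\,
\psi^{(\alpha)}_j\psi^{*(\alpha)}_{j+k},\qquad
\bar J=\sum_{\alpha,j}\sum_{k\ge1}\bar t_{\alpha,k}\,
\psi^{(\alpha)}_j\psi^{*(\alpha)}_{j-k}.
$$
Suppose that $g$ preserves the total charge and satisfies
\begin{equation}\label{BBC}
\sum_{\alpha,j}\psi_j^{(\alpha)}g\otimes\psi_j^{*(\alpha)}g
=\sum_{\alpha,j}g\psi_j^{(\alpha)}\otimes g\psi_j^{*(\alpha)} .
\end{equation}
It is shown in \cite[\S\S6.2, 7.2]{TZ} that the expectation values
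$\langle\bs+[1]_\alpha-[1]_\beta|e^Jge^{-\bar J}|\bs\rangle$ then solve
\eqref{bilN}, after multiplication by signs that equal $1$ for $\alpha=\beta$.

\begin{lem}\label{det}
For every array $A=(A^{\alpha\beta}_{ij})$, $i,j\in\ZZ$, the power series
\begin{equation}\label{tauA}
\tau_A(\bx)=\prod_\alpha\tau^0(x_\alpha)\cdot
\det\Bigl(1+A\bigoplus_\alpha K(x_\alpha)\Bigr)
\end{equation}
is a tau-function of the $N$-component hierarchy.
\end{lem}

\begin{proof}
Take $g_A={:}\exp\sum A^{\alpha\beta}_{ij}\psi_i^{*(\alpha)}\psi_j^{(\beta)}{:}$,
normally ordered with respect to $|0\rangle$. Each of its matrix elements is a
polynomial in finitely many entries of $A$. Normally ordered exponentials
satisfy \eqref{BBC}, see \cite{AZ}.

Let $\mathrm{Ad}$ denote conjugation by $e^{\bar J}e^J$. The commutation
relations of the currents give
$$
\langle\bs|e^Jge^{-\bar J}|\bs\rangle
=\prod_\alpha\tau^0(x_\alpha)\,\langle\bs|\mathrm{Ad}\,g|\bs\rangle .
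$$
In each component $\mathrm{Ad}\,\psi_j=\sum_m\vartheta_{j-m}\psi_m$ and
$\mathrm{Ad}\,\psi^*_i=\sum_m(\vartheta^{-1})_{m-i}\psi^*_m$. Hence
$$
\langle\bs|\mathrm{Ad}\,{:}\psi_i^{*(\alpha)}\psi_j^{(\beta)}{:}|\bs\rangle
=\delta_{\alpha\beta}K_{ji}(x_\alpha).
$$
Wick's theorem now yields the Fredholm expansion of \eqref{tauA}.
\end{proof}

For $N=1$ we write $S$ instead of $A$. The next lemma is the description of
the big cell of the Sato Grassmannian by affine coordinates. We include a
proof because we need it on a window and with bounds.

\begin{lem}\label{affine}
There are real linear functionals $\ell_{ij}$, each a finite combination of
Taylor coefficients at $o$ and $o_{\pm1}$, such that
$\langle\ell_{ij},\tau_S\rangle=S_{ij}$ for all $S$. Every solution on the
window with $\tau(o)=1$ equals $\tau_S$ for $S_{ij}=\langle\ell_{ij},\tau\rangle$.
On $X_r$ the functional $\ell_{ij}$ is given by a measure of norm at most
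$(4/r)^{|i|+|j|+1}$.
\end{lem}

\begin{proof}
By the boson--fermion correspondence, any family of power series $\tau(s)$ has
the form $\langle s|e^Jge^{-\bar J}|s\rangle$. The matrix elements of $g$ are,
up to signs, the coefficients of $\tau(s)$ in the basis of products of Schur
functions of $t$ and $-\bar t$. Equation \eqref{bil1} is the generating series
of the relations
\begin{equation}\label{BBC1}
\sum_j\langle u|\psi_jg|v\rangle\langle u'|\psi^*_jg|v'\rangle
=\sum_j\langle u|g\psi_j|v\rangle\langle u'|g\psi^*_j|v'\rangle
\end{equation}
for basis vectors $v,u,v',u'$ of charges $s,s+1,s',s'-1$.

Define the degree of a matrix element as the total number of fermions that
create its bra and its ket from the vacuum. For $g=g_S$ the elements of degree
two are $\pm S_{ij}$ when exactly one of $i,j$ is negative, and
$\delta_{ij}\pm S_{ij}$ otherwise. Together with $\langle0|g|0\rangle=1$, this
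defines the linear functionals $\ell_{ij}$.

Let $\tau(o)=1$. In \eqref{BBC1} take $\langle u'|=\langle0|\psi_k$ with $k<0$
and $|v'\rangle=|0\rangle$. This expresses $\langle u|\psi_kg|v\rangle$
through elements of lower degree, with coefficients of degree two. The choice
$\langle u'|=\langle0|$, $|v'\rangle=\psi_k|0\rangle$ with $k\ge0$ does the
same for $\langle u|g\psi_k|v\rangle$. The first reduction applies to every
element of negative charge, the second to every element of positive charge,
and at least one applies to every element of charge zero and positive degree.
Used in this way, they never leave the window. By induction on the degree,
$\tau=\tau_S$.

The elements of degree two correspond to pairs of hook diagrams of total size
at most $|i|+|j|$. Consider the coefficient of the Schur function of a hook of
size $d$. It is a combination of at most $2^d$ Taylor coefficients of weight
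$d$, and the multipliers are bounded by the dimension of the hook
representation, which is at most $2^d$. Cauchy's formula gives the bound on
the norm.
\end{proof}

\section{The limiting hierarchy}\label{s:limit}

\subsection{Functionals of a measure}

An \emph{analytic functional} is a series
\begin{equation}\label{series}
F[\mu]=\sum_{k\ge1}\frac1{k!}\int f_k(x_1,\dots,x_k)\,d\mu(x_1)\cdots d\mu(x_k)
\end{equation}
whose kernels $f_k$ are symmetric, real and regular on $X^k$, obey
$|f_k|\le k!\,C^k$, and vanish when one of the arguments is $o$. The last
condition is a normalization: components whose times are all zero do not
contribute. The series converges for complex measures of total variation
$\|\mu\|<1/C$. Its variational derivative is
$$
F'(x;\mu)=\sum_{k\ge0}\frac1{k!}\int f_{k+1}(x,x_1,\dots,x_k)\,
d\mu(x_1)\cdots d\mu(x_k).
$$
We identify functionals that agree on a smaller window.

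A tau-function is \emph{positive} on $X^N$ if it is real and regular there,
has no zeros, and is positive at $\bt=\bar\bt=0$. Its logarithm is taken to be
real at real times. We call $F$ a \emph{large $N$ limit} with parameter
$c\in(0,1/C)$ if there are positive $N$-component tau-functions $\tau_N$ such
that \eqref{limit} holds uniformly on $X^N$.

\subsection{Solutions generated by a potential}\label{s:Phi}

Let $G=(G_{ij})_{i,j\in\ZZ}$. An \emph{admissible potential} is a real power
series
$$
\Phi(G)=\sum_{k\ge1}\sum\varphi_{i_1j_1\dots i_kj_k}G_{i_1j_1}\cdots G_{i_kj_k},
\qquad
|\varphi_{i_1j_1\dots i_kj_k}|\le\prod_{p=1}^kR^{|i_p|+|j_p|+1},
$$
with some $R\ge1$, whose linear part $\tr(S_0G)$ satisfies $\tau_{S_0}(o_s)>0$
for $|s|\le M$. We put $\Phi_2(G)=\Phi(G)-\tr(S_0G)$. Gradients are defined by
$d\Phi=\tr(\nabla\Phi\,dG)$. The equations for a critical point of
\eqref{action} are
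\begin{equation}\label{crit}
S=\nabla\Phi(G),\qquad G=\int K(1+SK)^{-1}d\mu .
\end{equation}

To solve them, put $\Lambda=\diag((2R)^{|i|})$ and replace $K,G,S$ by
$\Lambda K\Lambda$, $\Lambda G\Lambda$, $\Lambda^{-1}S\Lambda^{-1}$. This
changes neither $\tau_S$ nor \eqref{crit}, and we keep the same letters. The
absolute values of the coefficients of degree $k$ in $\Phi$ now sum to at most
$(9R)^k$. By \eqref{Kbound}, for $r\le1/(8R)$ the entries of $K(x)$ still
decay geometrically. Decrease $r$ so that $\tau_{S_0}$ has no zeros on $X$.
Then
$$
K_0(x)=K(x)(1+S_0K(x))^{-1}
$$
is a norm continuous function on $X$ with values in compact operators. For
$S=S_0+B$ we have
\begin{equation}\label{shift}
\tau_S=\tau_{S_0}\det(1+BK_0),\qquad K(1+SK)^{-1}=K_0(1+BK_0)^{-1}.
\end{equation}

Let $|\cdot|_1$ be the sum and $|\cdot|_\infty$ the supremum of the absolute
values of the entries of a matrix, and let $\|\cdot\|$ be the operator norm.
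For a matrix function $Q(x)$ with continuous entries and $|Q|_\infty\le\kappa$
consider the system
\begin{equation}\label{BG}
B=\nabla\Phi_2(G),\qquad G=\int Q(1+BQ)^{-1}d\mu .
\end{equation}
Near $G=0$ the map $\nabla\Phi_2$ is Lipschitz from $|\cdot|_\infty$ to
$|\cdot|_1$, and it vanishes at $0$. Also
$|Q(BQ)^l|_\infty\le\kappa(\kappa|B|_1)^l$. So there is $c_0=c_0(R,\kappa)>0$
such that for $\|\mu\|\le c_0$ the system is solved by a contraction of the
ball $|G|_\infty\le2\kappa c_0$. The solution is holomorphic in $\mu$ and $Q$,
and $|G|_\infty$ and $|B|_1$ are $O(\|\mu\|)$. Put
\begin{equation}\label{W}
W[\mu,Q]=\int\log\det(1+BQ)\,d\mu-\tr(BG)+\Phi_2(G)=O(\|\mu\|^2).
\end{equation}
Here and below $\log\det(1+Z)=\sum_{m\ge1}(-1)^{m-1}\tr Z^m/m$. All the
constants depend only on $R$ and $\kappa$. The expression \eqref{W} is
stationary in $B$ and $G$, so
\begin{equation}\label{dW}
\delta W=\int\log\det(1+BQ)\,d(\delta\mu)
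+\int\tr\bigl((1+BQ)^{-1}B\,\delta Q\bigr)\,d\mu .
\end{equation}

By \eqref{shift}, the critical value \eqref{action} is
$$
F_\Phi[\mu]=\int\log\tau_{S_0}\,d\mu+W[\mu,K_0].
$$
Iteration of \eqref{BG} gives an expansion \eqref{series}. Its kernels with
$k\ge2$ are absolutely convergent sums of products of entries of $K_0(x_p)$.
They are real and regular, and they vanish at $o$. Cauchy's estimates and
polarization bound them by $k!\,C^k$. Thus $F_\Phi$ is an analytic functional,
and \eqref{dW} gives
\begin{equation}\label{FPhi}
\exp F'_\Phi(x;\mu)=\tau_S(x),\qquad S=S[\mu]\ \text{ the solution of \eqref{crit}}.
\end{equation}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $F$ be an analytic functional. The following statements are equivalent,
the radius $r$ being decreased if necessary.
\begin{itemize}
\item[\rm(i)] $F$ is a large $N$ limit for some $c>0$.
\item[\rm(ii)] For all small $\mu$ the function $x\mapsto\exp F'(x;\mu)$ is a
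solution of \eqref{bil1} on the window.
\item[\rm(iii)] $F=F_\Phi$ for an admissible potential $\Phi$.
\end{itemize}
The potential is unique. If these statements hold, then {\rm(i)} holds for all
sufficiently small $c$.
\end{theorem}

The implication (iii)$\Rightarrow$(ii) follows from \eqref{FPhi} and Lemma
\ref{det}. We prove (i)$\Rightarrow$(ii) in Section \ref{s:bil},
(ii)$\Rightarrow$(iii) in Section \ref{s:pot}, and (iii)$\Rightarrow$(i) in
Section \ref{s:real}.

\begin{rem}
A linear potential gives $F=\int\log\tau_{S_0}\,d\mu$, which describes $N$
uncoupled copies of one solution. The interaction of the components is
contained in $\Phi_2$.
\end{rem}

\section{The bilinear equation at $N=\infty$}\label{s:bil}

\begin{prop}
If $F$ is a large $N$ limit, then $\exp F'(\cdot\,;\mu)$ is a solution on the
window for all small $\mu$.
\end{prop}

\begin{proof}
Put
$$
e_N(\bx)=\log\tau_N(\bx)-\frac Nc\,F[\mu_\bx].
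$$
By assumption $|e_N|\le N\varepsilon_N$ on $X^N$, with $\varepsilon_N\to0$.
Write $\bx|_\alpha y$ for $\bx$ with $x_\alpha$ replaced by $y$. Taylor's
formula gives, uniformly in $\bx$ and $y$,
\begin{equation}\label{taylor}
\frac Nc\bigl(F[\mu_{\bx|_\alpha y}]-F[\mu_\bx]\bigr)
=F'(y;\mu_\bx)-F'(x_\alpha;\mu_\bx)+O(1/N).
\end{equation}
The error $e_N$ need not be small on the scale of one component. We show in
Steps 1 and 2 that it is harmless for most components.

\smallskip\noindent\underline{Step 1.} \emph{Continuous times.}
Let $Y=X_{r/6}$. For $\bx\in Y^N$ let $v_\alpha(\bx)$ be the maximum of
$|e_N(\bx|_\alpha y)-e_N(\bx)|$ over the points $y\in Y$ with the same
discrete variable as $x_\alpha$. We claim that
\begin{equation}\label{osc}
\sum_{\alpha=1}^Nv_\alpha(\bx)\le N\varepsilon_N .
\end{equation}
We use a standard averaging argument, cf.\ \cite{AG}. Let $y_\alpha$ attain
the maxima, and let $\phi(\zeta)$ be the value of $e_N$ at the points
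$x_\alpha+\zeta_\alpha(y_\alpha-x_\alpha)$. This function is holomorphic for
$|\zeta_\alpha|\le2$. Denote by $c_{\alpha k}$ the coefficient of
$\zeta_\alpha^k$ in $\phi$.

Take the homogeneous part of $\phi$ of degree $k$ and average it over
independent rotations of the $\zeta_\alpha$ by $k$-th roots of unity. Neither
operation increases the supremum, and the result is
$\sum_\alpha c_{\alpha k}\zeta_\alpha^k$. Hence
$\sum_\alpha|c_{\alpha k}|\le2^{-k}N\varepsilon_N$. Since
$v_\alpha=|\sum_{k\ge1}c_{\alpha k}|$, we obtain \eqref{osc}.

\smallskip\noindent\underline{Step 2.} \emph{The discrete variable.}
Let $\mu$ be a positive measure of mass $c$, supported on finitely many real
points of $Y$, with an atom at every $o_s$. Fix $s$ with $|s|<M$ and write
$\Delta u=u(o_{s+1})+u(o_{s-1})-2u(o_s)$. Put
$$
q(\mu)=-\partial_{t_1}\partial_{\bar t_1}F'(o_s;\mu)\;e^{-\Delta F'(\cdot\,;\mu)} .
$$
We claim that $q(\mu)=1$.

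Consider configurations $\bx$ in the support of $\mu$, where $e_N$ is real.
Let $x_\alpha=o_s$, and let $\Delta_\alpha$ be $\Delta$ acting on $x_\alpha$.
By Lemma \ref{restrict}, $\tau_N$ satisfies \eqref{toda} in $x_\alpha$.
Together with \eqref{taylor} and Cauchy's estimate this gives
\begin{equation}\label{second}
\exp(\Delta_\alpha e_N)=q(\mu_\bx)+O(v_\alpha+1/N).
\end{equation}

Suppose that $q(\mu)>1$. There are $\eta,\delta>0$ such that
$\|\mu_\bx-\mu\|\le3c\delta$ implies two things: $q(\mu_\bx)\ge e^{2\eta}$, and
at least $\delta N$ components are at $o_s$. By \eqref{osc}, one of these
components has $v_\alpha\le\varepsilon_N/\delta$. For large $N$ it has
$\Delta_\alpha e_N\ge\eta$ by \eqref{second}. So one of the two moves
$x_\alpha\to o_{s\pm1}$ increases $e_N$ by at least $\eta/2$.

Start from a configuration with $\|\mu_\bx-\mu\|\le c\delta$. Each move changes
$\mu_\bx$ by $2c/N$ in norm, so we can make $\lfloor\delta N\rfloor$ such
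moves. They increase $e_N$ by at least $\eta\lfloor\delta N\rfloor/2$, which
contradicts $|e_N|\le N\varepsilon_N$. If $q(\mu)<1$, the same argument
produces moves that decrease $e_N$. This proves the claim.

\smallskip\noindent\underline{Step 3.} \emph{Passing to the limit.}
Choose $x_1,\dots,x_N$ independently with law $\mu/c$. By \eqref{osc}, some
index $\alpha$ has $\mathbb E\,v_\alpha\le\varepsilon_N$. Each $o_s$ has
probability at least $p$ for some $p>0$, so
$$
\mathbb E\sum_{|s|\le M}v_\alpha(\bx|_\alpha o_s)\le\varepsilon_N/p .
$$
By Markov's inequality and the law of large numbers, there are configurations
for which this sum tends to zero and $\|\mu_\bx-\mu\|\to0$. For these,
\eqref{taylor} gives
$$
u_N(y):=\log\tau_N(\bx|_\alpha y)=F'(y;\mu)+b_N(s)+o(1)
$$
uniformly in $y=(s,t,\bar t)\in Y$, with real numbers $b_N(s)$.

The function $e^{u_N}$ is a solution on the window. Equation \eqref{toda} for
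it and the equality $q(\mu)=1$ show that the second differences of $b_N$ tend
to zero. Hence, after multiplication by suitable factors $e^{c_1+c_2s}$, the
solutions $e^{u_N}$ converge uniformly to $\exp F'(\cdot\,;\mu)$. The limit is
therefore a solution too.

\smallskip\noindent\underline{Step 4.} \emph{General measures.}
Each relation in \eqref{bil1}, evaluated on $\exp F'(\cdot\,;\mu)$, is a
holomorphic function $\mathcal E(\mu)$ with regular Taylor kernels. It does not
depend on the mass of $\mu$ at $o$. By Step 3 it vanishes whenever $\mu$ has
arbitrary small positive masses at the points $o_s$ and at any finite set of
real points of $Y$. So its kernels vanish at the real points of $Y$, and hence
identically.
\end{proof}

\section{Existence of the potential}\label{s:pot}

The potential is recovered from $F$ by the transformation that relates density
and activity in the theory of classical gases \cite{Rue}. For a small measure
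$\lambda$ the equation
\begin{equation}\label{mayer}
\mu=e^{F'(\cdot\,;\mu)}\lambda
\end{equation}
has a unique small solution $\mu$. The map $\lambda\mapsto\mu$ is holomorphic
and invertible near zero. Put
$$
\Omega[\lambda]=F[\mu]+\int\bigl(1-F'(x;\mu)\bigr)\,d\mu(x).
$$
Since $\delta\mu=e^{F'}\delta\lambda+\mu\,\delta F'$, we have
\begin{equation}\label{Omega}
\Omega'(x;\lambda)=\exp F'(x;\mu).
\end{equation}
By \eqref{mayer} and \eqref{Omega}, $\Omega$ determines $F$. It has an
expansion of the form \eqref{series} with real regular kernels $p_k$, which
are finite sums of products of $e^{f_1}$ and the $f_j$. Cauchy's estimates give
$|p_k|\le k!\,C_1^k$.

For a matrix $G$ with finitely many non-zero entries put
$\ell_G=\sum G_{ji}\ell_{ij}$. By Lemma \ref{affine},
\begin{equation}\label{ellG}
\langle\ell_G,\tau_S\rangle=\tr(SG).
\end{equation}
The functional $\ell_G$ can be represented by a measure on any window, and
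$\Omega[\ell_G]$ does not depend on the representation.

\begin{lem}\label{cauchy}
For $F=F_\Phi$ we have $\Omega[\ell_G]=\Phi(G)$.
\end{lem}

\begin{proof}
Let $\lambda=\ell_G$ with $G$ small. By \eqref{FPhi}, the solution of
\eqref{mayer} is $\mu=\tau_S\ell_G$ with $S=S[\mu]$. The integral in
\eqref{crit} equals
$$
\int\nabla_S\log\tau_S\,d\mu=\langle\ell_G,\nabla_S\tau_S\rangle=G
$$
by \eqref{ellG}. Therefore $S=\nabla\Phi(G)$. By \eqref{Omega},
$$
d\,\Omega[\ell_G]=\langle\ell_{dG},\tau_S\rangle=\tr(S\,dG)=d\Phi(G).
$$
Both functions vanish at $G=0$.
\end{proof}

\begin{lem}\label{unique}
An analytic functional with property {\rm(ii)} is determined by the power
series $\Omega[\ell_G]$.
\end{lem}

\begin{proof}
By \eqref{Omega}, $\Omega'(\cdot\,;\lambda)$ is a solution on the window, and
it equals $1$ at $o$. By Lemma \ref{affine}, each of its Taylor coefficients
is a universal polynomial in finitely many of the numbers
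$\langle\ell_{ij},\Omega'(\cdot\,;\lambda)\rangle$.

Let $\Omega$ and $\tilde\Omega$ come from two such functionals and agree on all
$\ell_G$. Then $p_1=\tilde p_1$. Suppose that $p_j=\tilde p_j$ for $j<k$, and
put $d=p_k-\tilde p_k$. Compare the terms of degree $k-1$ in $\lambda$ in the
polynomial relations above. We find that every Taylor coefficient of $d$ in its
first argument is a finite linear combination, with constant coefficients, of
the values of the $\ell_{ij}$ in that argument.

The kernel $d$ is symmetric, so the same holds in every argument. Hence all
Taylor coefficients of $d$ are combinations of the numbers
$\langle\ell_{i_1j_1}\otimes\dots\otimes\ell_{i_kj_k},d\rangle$. These vanish
by assumption, so $d=0$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)$\Rightarrow$(iii)} and of uniqueness]
Define $\Phi(G)=\Omega[\ell_G]$. Its coefficients are real. By the bound in
Lemma \ref{affine} they are at most $C_1^k\prod_p(4/r)^{|i_p|+|j_p|+1}$ in
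absolute value. The linear part corresponds to the solution
$\tau_{S_0}=e^{f_1}$, which is positive at the points $o_s$. So $\Phi$ is
admissible.

Both $F$ and $F_\Phi$ have property (ii), and by Lemma \ref{cauchy} they give
the same series $\Omega[\ell_G]$. By Lemma \ref{unique} they coincide. Lemma
\ref{cauchy} also shows that $\Phi$ is unique.
\end{proof}

\section{From the potential to finite $N$}\label{s:real}

\subsection{Determinants in a generic basis}

Fix $n$ and positive numbers $a,b$ with $ab<1$. Let
$A_N\in\Mat_n\otimes\Mat_N$ satisfy $\|A_N\|\le a$. We identify
$\Gamma\in\Mat_n$ with $\Gamma\otimes1_N$. Assume that
\begin{equation}\label{Psi}
\Psi_N(\Gamma):=\frac1N\log\det(1+A_N\Gamma)\longrightarrow\Psi(\Gamma),
\qquad\|\Gamma\|<1/a .
\end{equation}
By Montel's theorem this always holds along a subsequence, and the convergence
is locally uniform together with derivatives. If
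$E=\mathrm{id}\otimes N^{-1}\tr$ is the normalized partial trace, then
$\nabla\Psi_N(\Gamma)=E[(1+A_N\Gamma)^{-1}A_N]$.

For a probability measure $\nu$ on $\{Q\in\Mat_n:\|Q\|\le b\}$ consider the
subordination equations
\begin{equation}\label{sub}
(1+B\Gamma)^{-1}B=\nabla\Psi(\Gamma),\qquad
\Gamma(1+B\Gamma)^{-1}=\int Q(1+BQ)^{-1}d\nu(Q).
\end{equation}
They are the stationarity conditions for
\begin{equation}\label{I}
I[\nu]=\int\log\det(1+BQ)\,d\nu(Q)+\Psi(\Gamma)-\log\det(1+B\Gamma).
\end{equation}

\begin{lem}\label{fixed}
The system \eqref{sub} has exactly one solution with $\|B\|\le a$ and
$\|\Gamma\|\le b$. If $Q$ is replaced by $\zeta Q$ with $|\zeta|<1/(ab)$, the
solution is holomorphic in $\zeta$ and satisfies $\|\Gamma\|\le|\zeta|b$.
\end{lem}

\begin{proof}
Let $\|\Gamma\|<1/a$ and $Z=(1+A_N\Gamma)^{-1}A_N$. Then $Z=A_N(1-\Gamma Z)$,
so $Z^*Z\le a^2(1-\Gamma Z)^*(1-\Gamma Z)$. Equivalently,
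$$
Z^*HZ+a^2(\Gamma Z+Z^*\Gamma^*)\le a^2,\qquad H=1-a^2\Gamma^*\Gamma>0 .
$$
Since $E(Z)^*H\,E(Z)\le E(Z^*HZ)$, the same inequality holds for $E(Z)$, and
hence for its limit $z=\nabla\Psi(\Gamma)$. If $(1-\Gamma z)v=0$, the
inequality gives $zv=0$ and so $v=0$. Thus $B=z(1-\Gamma z)^{-1}$ exists and
$\|B\|\le a$. This $B$ is the unique solution of the first equation in
\eqref{sub}.

In the same way the second equation defines a holomorphic map
$B\mapsto\Gamma$ from $\|B\|<1/b$ to $\|\Gamma\|\le b$. The composition maps
the open ball $\|\Gamma\|<1/a$ holomorphically into the smaller ball
$\|\Gamma\|\le b$. By the Earle--Hamilton theorem \cite{EH}, such a map has a
unique fixed point, and all its orbits converge to that point.

The argument applies to $\zeta Q$, with $|\zeta|b$ in place of $b$. The
iterates are bounded and holomorphic in $\zeta$, hence so is their limit.
\end{proof}

Let $U_N$ be independent Haar distributed matrices in $SO(N)$, or in $U(N)$.
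Put $A_N^U=(1\otimes U_N)A_N(1\otimes U_N)^{-1}$.

\begin{theorem}\label{generic}
For almost every sequence $U_N$,
$$
\sup_{\|Q_1\|,\dots,\|Q_N\|\le b}\;
\Bigl|\frac1N\log\det\Bigl(1+A_N^U\bigoplus_\alpha Q_\alpha\Bigr)
-I\Bigl[\frac1N\sum_\alpha\delta_{Q_\alpha}\Bigr]\Bigr|\longrightarrow0 .
$$
\end{theorem}

\begin{proof}
Consider the words in the $n^2$ blocks of $A_N$, each with its normalized trace
subtracted. There are countably many finite tuples of them. Fix a sequence
$U_N$ for which Lemma \ref{free} of the Appendix holds for all these tuples.

Choose any sequence of configurations $(Q_\alpha)$. Let $D_N(\zeta)$ be the
difference in the theorem with $Q_\alpha$ replaced by $\zeta Q_\alpha$. By
Lemma \ref{fixed}, the functions $D_N$ are holomorphic and uniformly bounded
for $|\zeta|\le(ab)^{-1/2}$. By Vitali's theorem it suffices to prove that
$D_N(\zeta)\to0$ for small $\zeta$.

Write $A=A_N^U$ and $\bQ=\zeta\bigoplus Q_\alpha$, and let $(B,\Gamma)$ solve
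\eqref{sub} for this configuration. Expanding the products one checks the
identity
$$
1+A\bQ=(1+A\Gamma)(1+B\Gamma)^{-1}(1+B\bQ)+(A-B)(1+\Gamma B)^{-1}(\bQ-\Gamma).
$$
It can be written as
$$
1+A\bQ=(1+A\Gamma)(1+B\Gamma)^{-1}(1+\mathcal A\mathcal D)(1+B\bQ),
$$
where
\begin{align*}
\mathcal A&=(1+B\Gamma)\bigl[(1+A\Gamma)^{-1}A-(1+B\Gamma)^{-1}B\bigr](1+\Gamma B),\\
\mathcal D&=\bQ(1+B\bQ)^{-1}-\Gamma(1+B\Gamma)^{-1}.
\end{align*}
Uniformly in $N$ we have $\|\mathcal A\|=O(1)$ and
$\|\mathcal D\|=O(|\zeta|)$. So for small $\zeta$
$$
D_N(\zeta)=\Psi_N(\Gamma)-\Psi(\Gamma)
+\sum_{m\ge1}\frac{(-1)^{m-1}}{m}\,\frac1N\tr(\mathcal A\mathcal D)^m ,
$$
and the series is dominated by a geometric one.

The second equation in \eqref{sub} says that $E\mathcal D=0$. Thus the
$N\times N$ blocks of $\mathcal D$ are diagonal and traceless. The first
equation and \eqref{Psi} give $E\mathcal A\to0$. Expand $(1+A\Gamma)^{-1}$ in a
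geometric series. Up to an arbitrarily small error in norm, every block of
$\mathcal A-E\mathcal A$ is then a combination, with bounded coefficients, of
finitely many traceless words conjugated by $U_N$. By Lemma \ref{free}, each
term $N^{-1}\tr(\mathcal A\mathcal D)^m$ tends to zero. Hence
$D_N(\zeta)\to0$.
\end{proof}

\subsection{Construction of the tau-functions}

We first show that the function $\Psi$ in \eqref{Psi} can be prescribed. Below
$\Gamma^{\mathbf m}$ denotes a monomial of degree $|\mathbf m|$ in the entries
of $\Gamma$.

\begin{lem}\label{prescribe}
Let $\Psi(\Gamma)=\sum_{|\mathbf m|\ge1}\psi_{\mathbf m}\Gamma^{\mathbf m}$ be a
real power series on $\Mat_n$ with
$\sum|\psi_{\mathbf m}|(2/a)^{|\mathbf m|}\le1$. Then \eqref{Psi} holds for
some real matrices $A_N$ with $\|A_N\|\le a$.
\end{lem}

\begin{proof}
For $\Gamma^{\mathbf m}=\Gamma_{i_1j_1}\cdots\Gamma_{i_kj_k}$ put
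$$
C_{\mathbf m}=\sum_{p\in\ZZ/k}e_{j_pi_{p+1}}\otimes e_{p,p+1}\in\Mat_n\otimes\Mat_k,
$$
where the $e$'s are matrix units. Then $\|C_{\mathbf m}\|=1$ and
$\det(1-\zeta C_{\mathbf m}\Gamma)=1-\zeta^k\Gamma^{\mathbf m}$. Let $O_\theta$
be the rotation of the plane by the angle $\theta$. The real matrix
$-aC_{\mathbf m}\otimes O_\theta\in\Mat_n\otimes\Mat_{2k}$ has norm $a$, and
its normalized log-determinant is
$$
\frac1{2k}\log\det\bigl(1-a(C_{\mathbf m}\otimes O_\theta)\Gamma\bigr)
=-\frac1k\sum_{l\ge1}\frac{\cos kl\theta}{l}\,(a^k\Gamma^{\mathbf m})^l .
$$
Average this over $\theta$ with the probability density
$(1-\sigma\cos k\theta)/2\pi$, where $\sigma$ is the sign of
$\psi_{\mathbf m}$. The result is $\sigma a^k\Gamma^{\mathbf m}/2k$.

Give the monomial $\mathbf m$ the weight $2k|\psi_{\mathbf m}|a^{-k}$. Since
$2k\le2^k$, the weights sum to at most $1$. Give the remaining weight to the
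zero matrix. We have represented $\Psi$ as an average of normalized
log-determinants, which are uniformly bounded on smaller balls. Approximate
this average by finite convex combinations with rational weights. The
corresponding direct sums, padded with zeros, give $A_N$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)$\Rightarrow$(i)}]
We use the notation of Section \ref{s:Phi} and put
$$
b=2\sup_X\|K_0\|,\qquad a=\frac1{2b},\qquad\kappa=\frac2a .
$$
Let $\Pi$ be the projection onto a finite set of $n$ indices. When $Q=\Pi Q\Pi$,
the matrix $G$ in \eqref{BG} is supported in the same block, and only that
block of $B$ matters. So we may treat $B$ and $G$ as $n\times n$ matrices. All
bounds on $c$ below are independent of $\Pi$.

\smallskip\noindent\underline{Step 1.} \emph{Choice of $A_N$.}
Let $\Psi(\Gamma)$ be $c^{-1}W[\mu,Q]$ for a positive measure of mass $c$ and
the constant function $Q\equiv\Gamma$. Regard the entries of $\Gamma$ as
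elements of the Banach algebra of power series with the norm
$\sum|\psi_{\mathbf m}|\kappa^{|\mathbf m|}$. The contraction argument for
\eqref{BG} works without change for matrices over this algebra. By \eqref{W},
the real series $\Psi$ has norm $O(c)$, and it has no constant term. For small
$c$, Lemma \ref{prescribe} provides real matrices $A_N$ satisfying \eqref{Psi}.

\smallskip\noindent\underline{Step 2.} \emph{Comparison of the two actions.}
Let $Q=\Pi K_0\Pi$, let $\mu$ be a positive measure of mass $c$, and let $\nu$
be the image of $\mu/c$ under $Q$. We claim that
\begin{equation}\label{WI}
W[\mu,Q]=c\,I[\nu].
\end{equation}
Let $(B,G)$ solve \eqref{BG}. Then $\|B\|=O(c)$ and $\|G/c\|\le b/2+O(c)$. Put
$$
\Gamma=(G/c)(1-BG/c)^{-1},\qquad\text{so that}\qquad G=c\,\Gamma(1+B\Gamma)^{-1}.
$$
For small $c$ we have $\|B\|\le a$ and $\|\Gamma\|\le b$, and the second
equation in \eqref{sub} holds. The pair $(B,G)$ also solves \eqref{BG} for the
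constant function $\Gamma$. By \eqref{W} and \eqref{dW},
$$
c\,\Psi(\Gamma)=c\log\det(1+B\Gamma)-\tr(BG)+\Phi_2(G),\qquad
\nabla\Psi(\Gamma)=(1+B\Gamma)^{-1}B .
$$
The second relation is the first equation in \eqref{sub}. Substituting the
first relation into \eqref{I} gives \eqref{WI}.

\smallskip\noindent\underline{Step 3.} \emph{The sequence $\tau_N$.}
Choose $U_N\in SO(N)$ as in Theorem \ref{generic}. Apply Lemma \ref{det} to the
array $S_0\otimes1_N+A_N^U$, after undoing the rescaling by $\Lambda$. As in
\eqref{shift}, the tau-function is
$$
\tau_N(\bx)=\prod_\alpha\tau_{S_0}(x_\alpha)\cdot
\det\Bigl(1+A_N^U\bigoplus_\alpha\Pi K_0(x_\alpha)\Pi\Bigr).
$$
The matrix added to $1$ has norm at most $1/4$ and is real at real times. So
$\tau_N$ is positive on $X^N$. By Theorem \ref{generic} and \eqref{WI},
$$
\frac cN\log\tau_N(\bx)=\int\log\tau_{S_0}\,d\mu_\bx+W[\mu_\bx,\Pi K_0\Pi]+o(1)
$$
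uniformly on $X^N$.

Finally, let $\Pi$ increase to the identity. The operators $K_0(x)$ form a
compact set of compact operators, so $\Pi K_0\Pi\to K_0$ in norm uniformly on
$X$. By \eqref{dW}, $W[\mu,\Pi K_0\Pi]\to W[\mu,K_0]$ uniformly for
$\|\mu\|\le c$. Letting $\Pi$ grow sufficiently slowly with $N$, we obtain
\eqref{limit} with $F=F_\Phi$. This completes the proof of Theorem \ref{main}.
\end{proof}

\subsection{Limits that are global in time}

Theorem \ref{main} is local in the continuous times. Under a reality condition,
Theorem \ref{generic} gives limits with no restriction on the size of the
times. Let $\mathcal U$ be the set of all $x$ such that $s\in\ZZ$,
$\sum|t_k|<\infty$, and $-\bar t_k$ is the complex conjugate of $t_k$. On
$\mathcal U$ the operator $\vartheta$ is unitary, and hence so is
$$
\Theta(x)=2\vartheta P_s\vartheta^{-1}-1 .
$$
Let $V\subset L^2(S^1)$ be a finite-dimensional subspace, and let $Q(x)$ be the
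compression of $\Theta(x)$ to $V$. In this subsection $c=1$.

\begin{prop}\label{global}
Let $A_N\in\mathrm{End}\,V\otimes\Mat_N$ satisfy $\|A_N\|\le a<1$ and
\eqref{Psi}. Then
$$
\tau_N(\bx)=\prod_\alpha\tau^0(x_\alpha)\cdot
\det\Bigl(1+A_N^U\bigoplus_\alpha\Theta(x_\alpha)\Bigr)
$$
is an $N$-component tau-function with no zeros on $\mathcal U^N$. For almost
every sequence $U_N$ the limit \eqref{limit} holds uniformly on $\mathcal U^N$,
with
$$
F[\mu]=\int\log\tau^0\,d\mu+I[Q_*\mu].
$$
At every finitely supported probability measure $\mu$, the variational
derivative of $F$ is, up to a constant, the logarithm of the one-component
tau-function $\tau^0(x)\det(1+B\Theta(x))$, where $B$ is given by \eqref{sub}.
\end{prop}

\begin{proof}
Since $\Theta(x)=\Theta(o)+2K(x)$, the function $\tau_N$ is a constant multiple
of \eqref{tauA} with $A=2(1+A_N^U\Theta(o))^{-1}A_N^U$. The same applies to
$\tau^0\det(1+B\Theta)$. On $\mathcal U$ we have $\|Q(x)\|\le1$. So $\tau_N$ has
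no zeros, and Theorem \ref{generic} applies with $b=1$.

The iterates of the map in Lemma \ref{fixed} converge to a constant, so its
derivative at the fixed point has spectral radius less than $1$. By the
implicit function theorem, $(B,\Gamma)$ is differentiable along segments of
probability measures. The last statement follows because \eqref{I} is
stationary in $B$ and $\Gamma$.
\end{proof}

\subsection{An example}

The one-soliton solution of \cite[\S7.3]{TZ} can be written as
$$
\tau_N=\prod_\alpha\tau^0(x_\alpha)\cdot\det\bigl(1+A\diag_\alpha Q(x_\alpha)\bigr),
\qquad
Q(x)=\frac{q}{q-p}\Bigl(\frac pq\Bigr)^s\frac{\vartheta(p)}{\vartheta(q)},
$$
with an arbitrary $N\times N$ matrix $A$. Let $N$ be even, and let $A$ be the
orthogonal projection onto a Haar random subspace of dimension $N/2$. Then
$n=1$ and $\Psi(\Gamma)=\frac12\log(1+\Gamma)$.

Put half of the components at a point $x$ and the other half at a point $y$,
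with $|Q(x)|<1$ and $|Q(y)|<1$. Write $u=\sqrt{1+Q(x)}$ and $v=\sqrt{1+Q(y)}$.
Substitution shows that \eqref{sub} is solved by
$$
B=\frac1{1+uv},\qquad\Gamma=uv-1 .
$$
For small $Q$ this is the solution of Lemma \ref{fixed}, and the general case
follows by analytic continuation. Thus
\begin{equation}\label{example}
\lim_{N\to\infty}\frac1N\log\det\bigl(1+A\diag_\alpha Q(x_\alpha)\bigr)
=\log\frac{\sqrt{1+Q(x)}+\sqrt{1+Q(y)}}{2},
\end{equation}
in agreement with the arcsine law for two free projections.

For every finite $N$ the determinant is a polynomial in $Q(x)$ and $Q(y)$, so
the derivatives of its logarithm have only poles. The derivatives of
\eqref{example} have square root branch points at the zeros of the scalar
soliton $1+Q$. The Painlev\'e property is therefore lost in the limit.

\section{Concluding remarks}

We have found the hierarchy that governs the $N$-component Toda lattice as
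$N\to\infty$ in the mean field regime, and we have described its solutions in
three equivalent ways. They are the limits of positive tau-functions, the
functionals whose variational derivative is the logarithm of a scalar
tau-function, and the critical values \eqref{action}.

Several features have no counterpart at finite $N$. Each component evolves
according to the scalar hierarchy, at a point $S[\mu]$ of the Grassmannian that
is determined self-consistently by all the others. The general solution depends
on an arbitrary function of infinitely many variables. Poles may be replaced by
branch points.

The classification in Theorem \ref{main} concerns the diagonal tau-function and
is local in the times and in the measure. Proposition \ref{global} is global,
but it treats only data of finite rank. We have not considered sequences in
which the components remain distinguishable in the limit. The Moyal hierarchies
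of \cite{Tak1} should belong to that regime.

It would be interesting to compute the $1/N$ corrections to \eqref{limit}, and
to describe the tau-functions near the branch points, where a double scaling
limit can be expected. One may also ask for an analogue of Theorem \ref{main}
for the multi-component hierarchies of Pfaff type discussed in \cite{SZ}.

\appendix
\section{Uniform freeness from diagonal matrices}

The following lemma combines asymptotic freeness with concentration of measure.
This method of obtaining uniformity is known, see for example \cite{JK}.

\begin{lem}\label{free}
For each $N$ let $w_1,\dots,w_m$ be traceless $N\times N$ matrices, with norms
bounded uniformly in $N$. Let $U_N$ be Haar distributed in $SO(N)$ or $U(N)$.
Then, almost surely,
$$
f(U_N)=\frac1N\tr\bigl(U_Nw_1U_N^{-1}d_1\cdots U_Nw_mU_N^{-1}d_m\bigr)
\longrightarrow0
$$
uniformly over all traceless diagonal matrices $d_i$ with $\|d_i\|\le1$.
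\end{lem}

\begin{proof}
We may assume that $\|w_i\|\le1$. For Haar measure on $U(N)$ \cite{Voi} or on
$O(N)$ \cite{CS}, asymptotic freeness gives $\mathbb Ef\to0$ for any sequence
of choices of the $d_i$. To apply it, one passes to subsequences along which
the moments of the deterministic matrices converge. Hence $\mathbb Ef\to0$
uniformly in the $d_i$. Multiplication of $U_N$ on the left by
$\diag(-1,1,\dots,1)$ does not change $f$, so the same holds on $SO(N)$.

On $SO(N)$ and $U(N)$ with $N\ge3$, a function that is $L$-Lipschitz in the
Hilbert--Schmidt norm deviates from its mean by more than $\varepsilon$ with
probability at most $4\exp(-c_1N\varepsilon^2/L^2)$, where $c_1>0$ is an
absolute constant \cite[Ch.~5]{Mec}. Here $L=2m/\sqrt N$, so the probability is
at most $4\exp(-c_1N^2\varepsilon^2/4m^2)$.

The set of tuples $(d_1,\dots,d_m)$ has an $\varepsilon$-net in the operator
norm with at most $(3/\varepsilon)^{2mN}$ points. Passing to the nearest point
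of the net changes $f$ by at most $m\varepsilon$. The union bound and the
Borel--Cantelli lemma give $\limsup_N\sup|f|\le(m+1)\varepsilon$ almost surely,
for every $\varepsilon\in(0,1)$.
\end{proof}

\end{document}
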